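\documentclass[final,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{hyperref}
\journal{arXiv}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Gini}{\mathcal D}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\ind}{\mathbf 1}

\begin{document}
\begin{frontmatter}
\title{A Sharp Mean Width Inequality for Mean Distances\\ on Convex Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta(K)$ be the mean distance between two independent uniform
points on the boundary of a convex body $K\subset\R^d$, and let $V_1(K)$
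be the first intrinsic volume of $K$. We show that in every dimension
$d\ge2$
\[
    \frac{\theta(K)}{V_1(K)}>\frac{3d-2}{2d(2d-1)},
\]
and that thin double cones make this bound sharp. More generally, we find
the extremal law, in the convex order, of the fraction of surface area
cut off by a random hyperplane. This gives the sharp lower bound for the
expected mean width of the convex hull of any number of random boundary
points.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $K\subset\R^d$, $d\ge2$, is a compact convex set with nonempty
interior, and $B_1,B_2,\dots$ are independent points of $\partial K$
distributed according to normalized surface measure. We study
\[
    \theta(K)=\E|B_1-B_2|.
\]
Write $du$ for the uniform probability measure on the unit sphere, $w(u)$
for the width of $K$ in the direction $u$, and $W=\int w(u)\,du$ for the
mean width. The first intrinsic volume is $V_1(K)=c_dW$, where $c_d$ is
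determined by
\begin{equation}\label{eq:cosine}
    |y|=c_d\int|\langle y,u\rangle|\,du,\qquad y\in\R^d.
\end{equation}
Thus $V_1$ is the length for a segment, and half the perimeter for a
planar body.

For the mean distance $\Delta(K)$ between two uniform \emph{interior}
points, Bonnet, Gusakova, Th\"ale and Zaporozhets~\cite{BonnetEtAl} found
the optimal bounds in all dimensions:
\begin{equation}\label{eq:interior}
    \frac{3d+1}{2(d+1)(2d+1)}<\frac{\Delta(K)}{V_1(K)}<\frac13.
\end{equation}
For boundary points, sharp bounds of this kind were known, as far as we
are aware, only in the plane. There Gusakova and Zaporozhets conjectured
that $1/3<\theta(K)/V_1(K)\le4/\pi^2$, see \cite{Tokmachev2026}.
Tokmachev~\cite{TokmachevBoundary} proved the right-hand inequality, and
Shen~\cite{ShenPerimeter} recently proved the left-hand one. Our main
result is the sharp lower bound in every dimension.

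\begin{thm}\label{thm:main}
For every convex body $K\subset\R^d$, $d\ge2$,
\[
    \theta(K)>\frac{3d-2}{2d(2d-1)}\,V_1(K).
\]
The constant cannot be increased.
\end{thm}

The constant is the lower constant of \eqref{eq:interior} in dimension
$d-1$. For $d=2$ we recover Shen's theorem with a different proof, and
for $d=3$ we get $\theta(K)>\frac7{30}V_1(K)$. For $d\ge3$ the theorem
improves on the lower bound of \eqref{eq:interior} although $\theta(K)$
may be smaller than $\Delta(K)$: the Zaporozhets--Tarasov conjecture
$\Delta(K)<\theta(K)$ is true in the plane \cite{ShenAug2026,Kukushkin},
but false in all higher dimensions \cite{ShenAug2026,Lotnikov}.

We derive Theorem~\ref{thm:main} from a statement about random
hyperplanes. Let $\sigma$ be the surface measure on $\partial K$, let
$S=\sigma(\partial K)$, and let $h$ be the support function of $K$. Put
\[
    t_u(x)=h(u)-\langle x,u\rangle,\qquad
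    F_u(t)=\frac1S\,\sigma\{x\in\partial K:t_u(x)\le t\}.
\]
We call $t_u(x)$ the \emph{depth} of $x$ in the direction $u$.

\begin{defi}
Choose $(u,t)$ with law $W^{-1}\ind_{\{0\le t\le w(u)\}}\,dt\,du$, so that
$\{t_u=t\}$ is an isotropic uniform random hyperplane meeting $K$. The
random variable $\xi=F_u(t)$ is the \textit{cut-off fraction} of $K$.
\end{defi}

\begin{thm}\label{thm:fraction}
Let $\xi$ be the cut-off fraction of a convex body $K\subset\R^d$, $d\ge2$.
\begin{enumerate}
\item[(a)] For $0<s\le1/2$,
\begin{equation}\label{eq:conditional}
    \E(\xi\mid\xi\le s)\ge\frac sd,
\end{equation}
and the inequality is strict for $s=1/2$.
\item[(b)] If $\Phi\colon[0,1]\to\R$ is continuous, concave and
nonconstant, and $\Phi(y)=\Phi(1-y)$, then
\begin{equation}\label{eq:convex-order}
    \E\,\Phi(\xi)>\int_0^1\Phi\Bigl(\frac{r^{d-1}}2\Bigr)\,dr.
\end{equation}
\end{enumerate}
All these bounds are attained in the limit by double cones shrinking to
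their axis.
\end{thm}

The law of $\xi$ is symmetric about $1/2$. Hence (b) says that the
limiting law for thin double cones dominates, in the convex order, the
cut-off fraction of every convex body. Besides Theorem~\ref{thm:main},
this has the following consequences.

\begin{cor}\label{cor:polytopes}
For every convex body $K\subset\R^d$, every $N\ge2$ and every $y\in\R^d$,
\begin{align}
    \E\,V_1(\conv\{B_1,\dots,B_N\})&>(1-\varepsilon_{d,N})\,V_1(K),
    \label{eq:polytopes}\\
    \E|B_1-y|&>\frac{V_1(K)}{2d},\label{eq:one-point}
\end{align}
where
\[
    \varepsilon_{d,N}=\int_0^1\Bigl[\Bigl(\frac{r^{d-1}}2\Bigr)^N
    +\Bigl(1-\frac{r^{d-1}}2\Bigr)^N\Bigr]\,dr.
\]
Both inequalities are sharp for all $d$ and $N$.
\end{cor}

Here $\varepsilon_{2,N}=2/(N+1)$, and
$\varepsilon_{d,N}\sim\Gamma\bigl(\frac d{d-1}\bigr)(2/N)^{1/(d-1)}$ as
$N\to\infty$. In Section~\ref{sec:upper} we also show that the supremum
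of $\theta/V_1$ tends to $1/3$ as $d\to\infty$. We do not determine this
supremum for fixed $d\ge3$.

The proof of \eqref{eq:interior} in \cite{BonnetEtAl} treats each
direction separately, by Brunn's concavity principle. This is impossible
for boundary points, even in the plane. For the parallelogram with
vertices $(0,0)$, $(0,\frac14)$, $(L,\frac34)$, $(L,1)$, the vertical
width is $1$, but the mean vertical distance between $B_1$ and $B_2$
tends to $31/108<1/3$ as $L\to\infty$. Shen~\cite{ShenPerimeter} gets
around this obstacle by averaging over directions with the help of the
tangent-angle measure. We use both of these ideas. His median comparison,
however, relies on the cyclic order of a curve, and we replace it by two
other steps. First, monotonicity of mixed volumes bounds the area of a
cap from below by the lengths of its planar profiles. Second, we fix a
boundary point and rotate the cutting hyperplane about a tangent flat of
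codimension two. The resulting caps are nested, and a reflection of the
rotation angle shows that the profile lengths are large enough on average.

We begin with the identities that connect distances to $\xi$. Call $u$
\emph{generic} if $K$ has a unique support point $z(u)$ in the direction
$u$ and a unique support point in the direction $-u$. Almost every $u$ is
generic \cite[Sec.~2.2]{Schneider}. For such $u$, the function $F_u$ is
continuous and increases strictly from $0$ to $1$ on $[0,w(u)]$.

\begin{lem}\label{lem:identities}
The law of $\xi$ is atomless and equals the law of $1-\xi$. Moreover, for
$N\ge2$ and $y\in\R^d$,
\begin{align}
    \E\,V_1(\conv\{B_1,\dots,B_N\})
    &=V_1(K)\,\E\bigl[1-\xi^N-(1-\xi)^N\bigr],\label{eq:hull}\\
    \E|B_1-y|&\ge V_1(K)\,\E\min\{\xi,1-\xi\}.\label{eq:median}
\end{align}
In particular, $\theta(K)=V_1(K)\,\E[2\xi(1-\xi)]$.
\end{lem}

\begin{proof}
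There are no atoms because $F_u$ is strictly increasing. The map
$(u,t)\mapsto(-u,w(u)-t)$ preserves the law of $(u,t)$ and replaces $\xi$
by $1-\xi$ almost surely.

The width of $\conv\{B_1,\dots,B_N\}$ in the direction $u$ is the length
of the set of those $t$ for which some of the points have depth at most
$t$ and some have larger depth. Its expectation is therefore
$\int_0^{w(u)}(1-F_u^N-(1-F_u)^N)\,dt$. Integration against $c_d\,du$
gives \eqref{eq:hull}, and the case $N=2$ is the formula for $\theta(K)$.
Finally,
\[
    \E|\langle B_1-y,u\rangle|
    =\int_{-\infty}^{t_u(y)}F_u\,dt+\int_{t_u(y)}^\infty(1-F_u)\,dt
    \ge\int_0^{w(u)}\min\{F_u,1-F_u\}\,dt,
\]
and \eqref{eq:median} follows from \eqref{eq:cosine}.
\end{proof}

\section{The lower bound}

No smoothness of $K$ is assumed. A point $x\in\partial K$ is
\emph{regular} if $K$ has a unique outer unit normal $n(x)$ there;
$\sigma$-almost every point is regular. Let $u$ be generic and let $x$ be
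regular with $n(x)\ne\pm u$. Denote by $\varphi=\varphi(x,u)\in(0,\pi)$
the angle between $n(x)$ and $u$.

Project $K$ orthogonally onto the plane spanned by $n(x)$ and $u$. The
images of $x$ and $z(u)$ are boundary points of the projection, with
outer normals $n(x)$ and $u$. They are joined by a boundary arc along
which the normal turns from $n(x)$ to $u$ through the angle $\varphi$. We
call this arc the \emph{profile} of $(x,u)$ and denote its length by
$\ell(x,u)$. Note that $\ell(x,u)\le\pi\operatorname{diam}K$.

The first proposition generalizes the formula for the lateral area of a
right circular cone. We write $\Haus^k$ for Hausdorff measure; $\Haus^0$
is counting measure.

\begin{prop}\label{prop:cap}
For every generic $u$ and almost every $t\in(0,w(u))$,
\begin{equation}\label{eq:cap}
    (d-1)\,S\,F_u(t)\ge
    \int_{\partial K\cap\{t_u=t\}}\ell(x,u)\,d\Haus^{d-2}(x).
\end{equation}
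\end{prop}

\begin{proof}
Put
\[
    C=K\cap\{t_u\le t\},\qquad A=K\cap\{t_u=t\}.
\]
Let $|A|$ be the $(d-1)$-volume of $A$, let $\partial A$ be its relative
boundary, and let $\nu(x)\perp u$ be its outer unit normal at
$x\in\partial A$. For almost every $t$, $\Haus^{d-2}$-almost every point
of $\partial A$ is a regular point of $K$. Fix such a $t$. At these points
$n(x)=\cos\varphi\,u+\sin\varphi\,\nu(x)$.

We use two standard properties of the mixed volume $V$, see
\cite[Sec.~5.1]{Schneider}. It is monotone under inclusion in each
argument, and for a convex body $M$ and a compact convex set $L$ with
support function $h_L$,
\begin{equation}\label{eq:first-mixed}
    V(L,M[d-1])=\frac1d\int_{\partial M}h_L(n_M)\,d\Haus^{d-1},
\end{equation}
where $n_M$ is the outer normal and $[k]$ means that an argument is
repeated $k$ times. With $\Ball$ the unit ball, we have
\begin{equation}\label{eq:flat-mixed}
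    V(L,A[d-2],\Ball)=\frac1{d(d-1)}\int_{\partial A}\int_0^\pi
    h_L\bigl(\cos\beta\,u+\sin\beta\,\nu(x)\bigr)\,d\beta\,d\Haus^{d-2}(x).
\end{equation}
Indeed, if $A$ is a polytope, the boundary of $A+\varepsilon\Ball$
consists of two translates of $A$, of half-cylinders of radius
$\varepsilon$ over the facets of $A$, and of pieces of total area
$O(\varepsilon^2)$. Applying \eqref{eq:first-mixed} to
$M=A+\varepsilon\Ball$ and comparing the coefficients of $\varepsilon$
gives \eqref{eq:flat-mixed}. The general case follows by approximation,
since the surface area measure of $A$ is weakly continuous in $A$.

Now take $L=C$. Fix a regular $x\in\partial A$, write $\nu=\nu(x)$, and put
\[
    g(\beta)=h_C(\cos\beta\,u+\sin\beta\,\nu).
\]
This is the support function of the projection $C'$ of $C$ onto the plane
spanned by $u$ and $\nu$. The set $C'$ is the part of the projection of
$K$ lying at depth at most $t$. As $\beta\downarrow0$, the support points
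of $C'$ tend to the image of $z(u)$. As $\beta\uparrow\pi$, they tend to
the end of the base of $C'$ with the larger $\nu$-coordinate, which is
the image of $x$. Thus the arc of $\partial C'$ with normal angles in
$(0,\pi)$ is the profile of $(x,u)$, and
\[
    g'(0+)=\langle z(u),\nu\rangle,\qquad g'(\pi-)=-\langle x,\nu\rangle.
\]
The distribution $g+g''$ is the pushforward of arclength on $\partial C'$
under the normal angle. Integrating it over $(0,\pi)$, we get
\[
    \int_0^\pi g(\beta)\,d\beta=\ell(x,u)+\langle x+z(u),\nu\rangle.
\]
By the divergence theorem in the hyperplane of $A$, the integral of the
last term over $\partial A$ is $(d-1)|A|$. Since $A\subset C$, monotonicity
and \eqref{eq:flat-mixed} now give
\[
\begin{aligned}
    S\,F_u(t)+|A|&=d\,V(C[d-1],\Ball)\\
    &\ge d\,V(C,A[d-2],\Ball)
    =\frac1{d-1}\int_{\partial A}\ell(x,u)\,d\Haus^{d-2}(x)+|A|.
\end{aligned}
\]
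This is \eqref{eq:cap}.
\end{proof}

When \eqref{eq:cap} is integrated in $t$, the coarea formula produces the
quantity $\ell(x,u)\sin\varphi$. We would like to replace it by the depth
$t_u(x)$. This fails pointwise for caps that overhang their base, but the
next proposition shows that it is allowed after averaging over $u$. For a
regular point $x$ and $0<s\le1/2$, put
\[
    R_s(x)=\int\ind_{\{F_u(t_u(x))\le s\}}
    \bigl(\ell(x,u)\sin\varphi(x,u)-t_u(x)\bigr)\,du.
\]

We shall use the fact that every face of $K$ in a supporting hyperplane
has area less than $S/2$:
\begin{equation}\label{eq:face}
    F_u(0)<\frac12\qquad\text{for all unit vectors }u.
\end{equation}
To see this, note that $\int n\,d\sigma=0$. Hence $S\,F_u(0)$ is the
integral of $-\langle n,u\rangle$ over the rest of $\partial K$. This
integrand is at most $1$, and it is less than $1$ almost everywhere on
the set $\{0<t_u<w(u)\}$, which has positive measure.

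\begin{prop}\label{prop:pencil}
For every regular $x$ and $0<s\le1/2$ we have $R_s(x)\ge0$. If
$R_{1/2}(x)=0$, then $\langle z(u)-x,n(x)\rangle=0$ for almost every $u$
with $F_u(t_u(x))\le1/2$.
\end{prop}

\begin{proof}
Write $n=n(x)$ and use polar coordinates
\[
    u_\varphi=\cos\varphi\,n+\sin\varphi\,e,\qquad
    e\perp n,\quad|e|=1,\quad0<\varphi<\pi.
\]
In these coordinates $du$ is a constant multiple of
$\sin^{d-2}\varphi\,d\varphi\,de$. For almost every $e$, the direction
$u_\varphi$ is generic for almost every $\varphi$. Fix such an $e$.

The part of $\partial K$ cut off by the hyperplane through $x$ with
normal $u_\varphi$ is
\[
    \Gamma_\varphi=\{y\in\partial K:\langle y-x,u_\varphi\rangle\ge0\}
    =\{y\in\partial K:\langle y-x,e\rangle\ge\cot\varphi\,\langle x-y,n\rangle\}.
\]
Since $\langle x-y,n\rangle\ge0$ on $K$, these sets increase with
$\varphi$. Consequently,
\[
    \chi(\varphi):=\ind_{\{F_{u_\varphi}(t_{u_\varphi}(x))\le s\}}
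    =\ind_{\{\sigma(\Gamma_\varphi)\le sS\}}
\]
is nonincreasing. The union of the sets $\Gamma_\varphi$ contains all of
$\partial K$ outside the face with normal $n$. By \eqref{eq:face}, there
is therefore $\varphi_1\in[0,\pi)$ such that $\chi=1$ on $(0,\varphi_1)$
and $\chi=0$ on $(\varphi_1,\pi)$.

All the profiles of the pairs $(x,u_\varphi)$ lie on one convex curve,
the boundary of the projection of $K$ onto the plane spanned by $n$ and
$e$. Follow this curve from the image of $x$ in the direction in which
the normal turns from $n$ towards $e$. Let $\mu$ be the pushforward of
arclength under the normal angle $\alpha$, restricted to $[0,\pi)$. At a
point with normal $u_\alpha$, the unit tangent is
$-\sin\alpha\,n+\cos\alpha\,e$, and its scalar product with $u_\varphi$ is
$\sin(\varphi-\alpha)$. Hence, for generic $u_\varphi$,
\[
    \ell(x,u_\varphi)=\mu([0,\varphi]),\qquad
    t_{u_\varphi}(x)=\int_{[0,\varphi]}\sin(\varphi-\alpha)\,\mu(d\alpha).
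\]
By Fubini's theorem,
\begin{equation}\label{eq:pencil}
    \int_0^\pi\chi(\varphi)
    \bigl(\ell(x,u_\varphi)\sin\varphi-t_{u_\varphi}(x)\bigr)
    \sin^{d-2}\varphi\,d\varphi=\int_{[0,\pi)}J(\alpha)\,\mu(d\alpha),
\end{equation}
where
\[
    J(\alpha)=\int_\alpha^\pi\chi(\varphi)
    \bigl(\sin\varphi-\sin(\varphi-\alpha)\bigr)\sin^{d-2}\varphi\,d\varphi.
\]

The reflection $\varphi\mapsto\varphi^*=\pi+\alpha-\varphi$ of the interval
$(\alpha,\pi)$ interchanges $\sin\varphi$ and $\sin(\varphi-\alpha)$.
Folding the integral at the midpoint gives
\begin{equation}\label{eq:folded}
    J(\alpha)=\int_\alpha^{(\pi+\alpha)/2}(\sin\varphi-\sin\varphi^*)
    \bigl(\chi(\varphi)\sin^{d-2}\varphi
    -\chi(\varphi^*)\sin^{d-2}\varphi^*\bigr)\,d\varphi.
\end{equation}
On this range $\varphi\le\varphi^*$, so $\chi(\varphi)\ge\chi(\varphi^*)$.
Also
\[
    \sin\varphi-\sin\varphi^*
    =2\cos\Bigl(\varphi-\frac\alpha2\Bigr)\sin\frac\alpha2\ge0.
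\]
Both factors in \eqref{eq:folded} are thus nonnegative, and $J\ge0$.
Integrating \eqref{eq:pencil} over $e$ proves that $R_s(x)\ge0$.

If $0<\alpha<\varphi_1$ and $\varphi$ is slightly larger than $\alpha$,
then $\chi(\varphi)=1$, $\chi(\varphi^*)=0$ and
$\sin\varphi>\sin\varphi^*$. So $J>0$ on $(0,\varphi_1)$. If
$R_{1/2}(x)=0$, it follows that $\mu((0,\varphi_1))=0$ for almost every
$e$. For generic $u_\varphi$ with $\varphi<\varphi_1$, the profile is then
a point or a segment orthogonal to $n$. This means that
$\langle z(u_\varphi)-x,n\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fraction}]
Fix $0<s\le1/2$. For generic $u$, define $q=q_u$ by $F_u(q)=s$. The
tangential gradient of $t_u$ on $\partial K$ has length $\sin\varphi$.
Integrating \eqref{eq:cap} over $0<t<q$ and using the coarea formula, we
obtain
\[
    (d-1)S\int_0^qF_u(t)\,dt\ge
    \int_{\{t_u\le q\}}\ell(x,u)\sin\varphi(x,u)\,d\sigma(x).
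\]
On the other hand,
\[
    S\int_0^q\bigl(s-F_u(t)\bigr)\,dt
    =\int_0^q\sigma\{t<t_u\le q\}\,dt
    =\int_{\{t_u\le q\}}t_u(x)\,d\sigma(x).
\]
Subtract the second relation from the first and integrate over $u$. Since
$t_u(x)\le q$ is equivalent to $F_u(t_u(x))\le s$, Fubini's theorem and
Proposition~\ref{prop:pencil} give
\begin{equation}\label{eq:key}
    SW\;\E\bigl[(d\cdot\xi-s)\ind_{\{\xi\le s\}}\bigr]
    \ge\int_{\partial K}R_s(x)\,d\sigma(x)\ge0.
\end{equation}
This proves \eqref{eq:conditional}.

\medskip
\noindent\emph{Strictness.}
Suppose that equality holds in \eqref{eq:conditional} for $s=1/2$. As in
the equality analysis of \cite{BonnetEtAl}, we show that $K$ would have
to be conical in too many directions. By \eqref{eq:key},
Proposition~\ref{prop:pencil} and Fubini's theorem, there is a set
$\Omega$ of generic directions, of full measure, such that for
$u\in\Omega$
\begin{equation}\label{eq:conical}
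    \langle z(u)-x,n(x)\rangle=0\quad
    \text{for $\sigma$-almost every $x$ with }F_u(t_u(x))\le\tfrac12.
\end{equation}
The function $(u,t)\mapsto F_u(t)$ is upper semicontinuous. By
\eqref{eq:face} and compactness, there is $\tau>0$ with $F_u(\tau)<1/2$
for all $u$.

We claim that for $u\in\Omega$ the point $z=z(u)$ is the only extreme
point of $K$ of depth less than $\tau$. Let $y$ be another one. The ray
from $z$ through $y$ leaves $K$ at $y$, so it contains a point
$y^+\notin K$ of depth less than $\tau$. Take an interior point $o$ of
$K$ of depth less than $\tau$, and let $x_0$ be the point where the
segment $[o,y^+]$ crosses $\partial K$. Then $t_u(x_0)<\tau$, so $x_0$ is
a limit of regular points $x_k$ satisfying the equation in
\eqref{eq:conical}. The supporting half-space at $x_k$ contains $y$ and
has $z$ on its boundary, so it contains $y^+$. Passing to a subsequence,
we find a supporting half-space at $x_0$ that contains $y^+$. This is
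impossible, because $x_0$ lies strictly between $y^+$ and the interior
point $o$. The claim follows.

Now let $u,u'\in\Omega$ satisfy $|u-u'|\operatorname{diam}K<\tau$. Then
\[
    t_u(z(u'))=\langle z(u)-z(u'),u\rangle
    \le\langle z(u)-z(u'),u-u'\rangle<\tau.
\]
Since $z(u')$ is an extreme point, the claim gives $z(u')=z(u)$. The set
$\Omega$ is dense and the sphere is connected, so $z$ is constant on
$\Omega$. Then $h$ is linear and $K$ is a point, a contradiction. This
completes the proof of (a).

\medskip
\noindent\emph{Proof of (b).}
Put $G(s)=\Prob\{\xi\le s\}$ and $I(s)=\int_0^sG(r)\,dr$. By
Lemma~\ref{lem:identities}, $G$ is continuous and $G(1/2)=1/2$. Since
$\E[\xi\ind_{\{\xi\le s\}}]=sG(s)-I(s)$, part (a) reads
\[
    s\,I'(s)\ge\frac d{d-1}\,I(s)\quad(0<s\le\tfrac12),
    \qquad I(\tfrac12)<\frac{d-1}{4d}.
\]
Thus $s^{-d/(d-1)}I(s)$ is nondecreasing on $(0,1/2]$, and
\begin{equation}\label{eq:integrated}
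    I(s)<\frac{d-1}{4d}\,(2s)^{d/(d-1)}
    =\frac12\int_0^s(2r)^{1/(d-1)}\,dr,\qquad0<s\le\tfrac12.
\end{equation}
Let $\eta=\min\{\xi,1-\xi\}$ and $\eta_0=U^{d-1}/2$, where $U$ is uniform
on $[0,1]$. On $[0,1/2]$ their distribution functions are $2G(r)$ and
$(2r)^{1/(d-1)}$. Hence \eqref{eq:integrated} is equivalent to
\begin{equation}\label{eq:stop-loss}
    \E\min\{\eta,s\}>\E\min\{\eta_0,s\},\qquad0<s\le\tfrac12.
\end{equation}
On $[0,1/2]$ the function $\Phi$ is continuous, concave, nondecreasing
and nonconstant. It can therefore be written as
\[
    \Phi(y)=\Phi(0)+\int_{(0,1/2]}\min\{y,s\}\,\kappa(ds)
\]
with a nonzero positive measure $\kappa$ satisfying
$\int s\,\kappa(ds)<\infty$. As $\Phi(\xi)=\Phi(\eta)$, integrating
\eqref{eq:stop-loss} against $\kappa$ proves \eqref{eq:convex-order}.

\medskip
\noindent\emph{Sharpness.}
Let $e_1$ be the first coordinate vector, and consider the double cones
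\[
    K_\varepsilon=\conv\bigl(\{e_1,-e_1\}\cup
    \varepsilon(\Ball\cap e_1^\perp)\bigr).
\]
The first coordinate of a uniform point of $\partial K_\varepsilon$ has
density $\frac{d-1}2(1-|y|)^{d-2}$ on $[-1,1]$, and its distance from the
axis is at most $\varepsilon$. For $u_1=\langle u,e_1\rangle\ne0$ and
$\varepsilon\downarrow0$, we therefore have $w(u)\to2|u_1|$ and
\[
    F_u(r|u_1|)\to\frac{r^{d-1}}2,\qquad
    F_u((2-r)|u_1|)\to1-\frac{r^{d-1}}2\qquad(0<r<1).
\]
By dominated convergence, $\eta$ converges in law to $\eta_0$. Hence the
left-hand sides of \eqref{eq:conditional} and \eqref{eq:convex-order}
converge to the right-hand sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:polytopes}]
Apply Theorem~\ref{thm:fraction}(b) to $\Phi(y)=1-y^N-(1-y)^N$. By
\eqref{eq:hull}, this gives \eqref{eq:polytopes} and its sharpness. For
$N=2$ we obtain
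\[
    \frac{\theta(K)}{V_1(K)}>
    \int_0^1r^{d-1}\Bigl(1-\frac{r^{d-1}}2\Bigr)\,dr
    =\frac1d-\frac1{2(2d-1)}=\frac{3d-2}{2d(2d-1)},
\]
which is Theorem~\ref{thm:main}. The choice $\Phi(y)=\min\{y,1-y\}$,
together with \eqref{eq:median}, gives \eqref{eq:one-point}. This bound is
sharp because, for $K_\varepsilon$, we have $\E|B_1|\to1/d$ and
$V_1(K_\varepsilon)\to2$.
\end{proof}

\section{The upper bound}\label{sec:upper}

For the thin boxes $[0,1]\times[0,\varepsilon]^{d-1}$ the ratio
$\theta/V_1$ tends to $1/3$. The following estimate shows that this value
is asymptotically the largest possible.

\begin{prop}\label{prop:upper}
For every convex body $K\subset\R^d$,
\[
    \theta(K)\le\frac13\Bigl(1+\frac1{\sqrt d}\Bigr)^2V_1(K).
\]
\end{prop}

\begin{proof}
For a compactly supported law $\rho$ on $\R$ with distribution function
$F$, let
\[
    \Gini(\rho)=\iint|x-y|\,d\rho(x)\,d\rho(y)=2\int_\R F(1-F)\,dx
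\]
be its Gini mean difference. It is concave under mixtures, and by
Jensen's inequality it does not decrease when an independent random
variable is added.

If $\rho$ has a log-concave density $f$ on an interval of length $L$, then
$\Gini(\rho)\le L/3$; compare the upper bound in \cite{BonnetEtAl}.
Indeed, let $Q=F^{-1}$. The derivative of $f\circ Q$ is $(\log f)'\circ Q$,
so $f\circ Q$ is concave and $Q'=1/(f\circ Q)$ is convex. We have
\[
    \Gini(\rho)-\frac L3=\int_0^1\Bigl(2s(1-s)-\frac13\Bigr)Q'(s)\,ds.
\]
The first factor is orthogonal to affine functions, positive between its
two zeros and negative elsewhere. If we subtract from $Q'$ the affine
function that agrees with it at these zeros, the integrand becomes
nonpositive.

Fix a generic $u$ and $\delta>0$. For $0<t<w(u)+\delta$, let $f(t)$ be the
surface area of the convex body $K_t=K\cap\{t-\delta\le t_u\le t\}$. We have
$(1-\lambda)K_t+\lambda K_{t'}\subset K_{(1-\lambda)t+\lambda t'}$ for
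$0\le\lambda\le1$. The surface area is monotone, and its power with
exponent $1/(d-1)$ is concave under Minkowski combinations
\cite[Sec.~7.4]{Schneider}. Hence $f$ is log-concave. If $a(t)$ denotes
the $(d-1)$-volume of $K\cap\{t_u=t\}$, then
\[
    f(t)=\sigma\{t-\delta\le t_u\le t\}+a(t)+a(t-\delta).
\]
Put $\gamma=2\operatorname{vol}(K)/S$. The first term has integral
$\delta S$, and the other two together have integral $\gamma S$. After
normalization, $f$ is thus a mixture that gives weight
$\delta/(\delta+\gamma)$ to the law of $t_u(B_1)+\delta U$, where $U$ is
independent of $B_1$ and uniform on $[0,1]$. It follows that
\[
    \frac\delta{\delta+\gamma}\,\E|\langle B_1-B_2,u\rangle|
    \le\frac{w(u)+\delta}3.
\]
Integrating over $u$ and choosing $\delta=\sqrt{\gamma W}$, we get
$\theta(K)\le\frac13(1+\sqrt{\gamma/W})^2V_1(K)$.

Finally, let $r$ be the radius of a ball with surface area $S$. The
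isoperimetric inequality gives $\operatorname{vol}(K)\le rS/d$, and the
Alexandrov--Fenchel inequalities give $r\le W/2$. Hence $\gamma\le W/d$.
\end{proof}

The unit ball in $\R^3$ has $\theta=4/3$ and $V_1=4$, so it gives the same
ratio $1/3$ as the thin boxes. We do not know whether
$\theta(K)\le V_1(K)/3$ holds for all convex bodies of dimension $d\ge3$.

\end{document}
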